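\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\title{The largest minimum degree of minimally $t$-tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph of toughness $t$ is minimally $t$-tough if none of its proper spanning subgraphs is $t$-tough. Katona, Solt\'esz and Varga proved that a minimally $1$-tough graph of order $n$ has minimum degree at most $\frac n3+1$. We improve this bound to $\frac n6+7$. We also show that no sublinear bound holds: for every positive rational number $t$ there are arbitrarily large minimally $t$-tough graphs whose minimum degree is linear in their order. This answers a question of Hasanvand for every rational $t$, and a question of Ma and Yang.
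\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $\omega(G)$ for the number of components of $G$, and $\delta(G)$ and $\Delta(G)$ for its minimum and maximum degree. A cutset is a vertex set $S$ with $\omega(G-S)\ge 2$. Toughness goes back to Chv\'atal \cite{chvatal}.

\begin{defi}
For $t>0$, a graph $G$ is $t$-tough if $|S|\ge t\,\omega(G-S)$ for each cutset $S$. The largest such $t$ is the toughness $\tau(G)$; it is infinite for complete graphs. If $\tau(G)=t$ and no graph $G-e$ with $e\in E(G)$ is $t$-tough, then $G$ is minimally $t$-tough.
\end{defi}

By a theorem of Mader \cite{mader71}, minimally $k$-connected graphs have minimum degree $k$. In analogy, Kriesell conjectured that minimally $1$-tough graphs have minimum degree $2$ (see \cite{ksv}). To our knowledge, the following is the best general upper bound so far.

\begin{thm}[Katona, Solt\'esz and Varga \cite{ksv}]\label{old}
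If $G$ is a minimally $1$-tough graph of order $n$, then $\delta(G)\le\frac n3+1$.
\end{thm}

More is known if short cycles are excluded. Hu, Ma and Yang \cite{hmy} obtained the bound $\frac{n+6}{4}$ for girth $4$, and $\lfloor\frac{n}{g+1}\rfloor+g-1$ for girth $g\ge5$. Our main result halves the coefficient in Theorem \ref{old} and needs no further hypothesis.

\begin{thm}\label{upper}
If $G$ is a minimally $1$-tough graph of order $n$, then $\delta(G)\le\frac n6+7$.
\end{thm}

Kriesell's conjecture was recently disproved by Luo and Wu \cite{luowu}, who found examples with minimum degree $3$. Hasanvand \cite[Problem 4.2]{hasanvand} had asked whether, for a given $t$, the minimum degree of minimally $t$-tough graphs is at least bounded. For $t=1$ the answer is known to be negative.

\begin{thm}[Ma and Yang \cite{mayang}]
For each $s\ge2$, infinitely many minimally $1$-tough graphs have minimum degree and connectivity $s$.
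\end{thm}

For $s\ge3$ the graphs in \cite{mayang} have more than $s^3$ vertices, so they leave room for an upper bound of much smaller order than $n$. Our second result rules this out, for every possible value of the toughness.

\begin{thm}\label{lower}
For each positive rational number $t$ there is a constant $c_t>0$ with the following property. If $n$ is sufficiently large and divisible by $\lceil t\rceil$, then some minimally $t$-tough graph $G$ of order $n$ has $\delta(G)\ge c_tn$.
\end{thm}

Hence the largest minimum degree of a minimally $1$-tough graph of order $n$ is $\Theta(n)$. We do not determine the best constant: our $c_1$ is very small, and we do not claim that $\frac16$ is optimal. Theorem \ref{lower} gives a negative answer to Hasanvand's question for all rational $t$. It also shows that there are minimally $1$-tough graphs with $\delta$ arbitrarily large and $\Delta/\delta$ bounded, which answers the question at the end of \cite{mayang}.

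Section \ref{sec_upper} contains the proof of Theorem \ref{upper}, and Section \ref{sec_lower} that of Theorem \ref{lower}. The two sections are independent.

\section{Proof of the upper bound}\label{sec_upper}

Throughout this section $G$ is a minimally $1$-tough graph of order $n$, and $\delta=\delta(G)$. We may assume that $\delta\ge8$. Note that a connected graph $Q$ is $1$-tough if and only if $\omega(Q-Y)\le|Y|$ for every nonempty $Y\subseteq V(Q)$. We begin with a strengthening of \cite[Claim 2.1]{ksv}.

\begin{claim}\label{witness}
Let $e=uv\in E(G)$ and $G'=G-e$. Then $\omega(G'-X)\le|X|+1$ for all $X\subseteq V(G)$. Moreover, there is a nonempty set $T$ with
\[ \omega(G-T)=|T| \quad\text{and}\quad \omega(G'-T)=|T|+1 \]
such that $u$ and $v$ lie in different components of $G'-T$, and all components of $G'-T$ are $1$-tough.
\end{claim}
\begin{proof}
Since $G$ is $2$-connected, $G'$ is connected. For nonempty $X$ we have $\omega(G'-X)\le\omega(G-X)+1\le|X|+1$. As $G'$ is not $1$-tough, equality holds throughout for some nonempty set. Let $T$ be a largest such set. Then $e$ joins two components of $G'-T$. If a component $Q$ of $G'-T$ had a nonempty subset $Y$ with $\omega(Q-Y)>|Y|$, then $T\cup Y$ would contradict the choice of $T$.
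\end{proof}

To find a large set of this kind, we use another theorem of Mader.

\begin{thm}[Mader \cite{mader73}]\label{paths}
Every graph of minimum degree $d\ge1$ has two adjacent vertices that are joined by $d$ internally disjoint paths.
\end{thm}

\begin{claim}\label{large}
There is a set $S$ with $\omega(G-S)=|S|\ge\delta-1$ such that all components of $G-S$ are $1$-tough.
\end{claim}
\begin{proof}
Apply Claim \ref{witness} to the edge given by Theorem \ref{paths}. The set $T$ meets every path except possibly the edge itself, so $\omega(G-T)=|T|\ge\delta-1$. Let $S$ be a largest set with $\omega(G-S)=|S|$. The components of $G-S$ are $1$-tough for the same reason as above.
\end{proof}

\begin{defi}
A configuration is a pair $(Z,\mathcal K)$, where $Z\subseteq V(G)$ and $\mathcal K$ is a possibly empty family of components of $G-Z$, each of which is $1$-tough and has at most four vertices. Its weight is
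\[ \varphi(Z,\mathcal K)=2|Z|-|\mathcal K|. \]
\end{defi}

The key lemma says that Claim \ref{witness} can be used to shrink a configuration without increasing its weight. The idea is modelled on Sur\'anyi's degree bound for $\alpha$-critical graphs \cite{suranyi}, which can be proved by intersecting an independent set with maximum independent sets.

\begin{lemma}\label{shrink}
Let $(Z,\mathcal K)$ be a configuration, and let $v\in Z$ have a neighbor in some member of $\mathcal K$. Let $y$ be the number of one-vertex members of $\mathcal K$ adjacent to $v$. Then there is a configuration $(Z',\mathcal K')$ with $Z'\subseteq Z\setminus\{v\}$, $|Z'|\ge\delta-5$ and
\[ \varphi(Z,\mathcal K)-\varphi(Z',\mathcal K')\ge\max\{0,\,y-4\}. \]
\end{lemma}
\begin{proof}
Let $U$ be the union of the members of $\mathcal K$, and let $u\in U$ be a neighbor of $v$. Take $G'$ and $T$ from Claim \ref{witness} for the edge $uv$. We call the components of $G'-T$ \emph{pieces}, and denote the pieces containing $u$ and $v$ by $Q_u$ and $Q_v$. A member of $\mathcal K$ is \emph{intact} if it is disjoint from $T$. Each intact member lies in a single piece.

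For a piece $Q$, let $z(Q)=|Q\cap Z|$, and let $k(Q)$ be the number of intact members in $Q$. These members are components of $Q-Z$, and $Q$ is $1$-tough, so
\begin{equation}\label{kz}
 k(Q)\le z(Q)\qquad\text{whenever } z(Q)\ge1 .
\end{equation}
Let $h=|T\cap U|$, and let $h_1$ be the number of one-vertex members contained in $T$. A one-vertex member adjacent to $v$ lies in $T$, lies in $Q_v$, or equals $\{u\}$. Thus
\begin{equation}\label{ybound}
 y\le h_1+k(Q_v)+1 .
\end{equation}
Finally, let $q$ be the number of pieces meeting $Z$, and $p$ the number of pieces disjoint from $Z\cup U$. The latter pieces have no neighbors in $U$, so all their neighbors in $G$ belong to $T\setminus U$.

\medskip
\textit{Case 1:} some piece $Q$ meets $U$ and has $z(Q)\le1$.

Put $Z'=Z\cap T$. In $G'$, a vertex of $Q\cap U$ has degree at least $\delta-1$. It has at most three neighbors in $U$, at most one in $Z\setminus T$, and all the others in $Z'$. Hence $|Z'|\ge\delta-5$.

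Let $\mathcal K_0$ consist of the members that are themselves pieces, and let $\mathcal K'$ consist of the members of $\mathcal K_0$ not containing $u$. Then $(Z',\mathcal K')$ is a configuration. A member $K$ that meets $T$ contains at most $|K\cap T|$ pieces, because it is $1$-tough, and it contains none if it is a single vertex. So at most $|\mathcal K_0|+h-h_1$ pieces lie inside $U$, and
\[ p\ge |T|+1-q-|\mathcal K_0|-h+h_1 . \]
Let $z=|Z\setminus T|$, and delete the nonempty set $(T\setminus U)\cup Z$ from $G$. Each member of $\mathcal K$ and each of the $p$ pieces disjoint from $Z\cup U$ is a component of the remaining graph, so
\[ |\mathcal K|+p\le|T|-h+z . \]
The last two inequalities give
\[ |\mathcal K|-|\mathcal K'|\le|\mathcal K|-|\mathcal K_0|+1\le z+q-h_1 . \]
Now $z-q$ is the sum of $z(Q)-1$ over the pieces meeting $Z$, one of which is $Q_v$. Therefore
\[ \varphi(Z,\mathcal K)-\varphi(Z',\mathcal K')\ge z-q+h_1\ge z(Q_v)-1+h_1 . \]
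The right-hand side is nonnegative, and it is at least $y-2$ by \eqref{kz} and \eqref{ybound}.

\medskip
\textit{Case 2:} every piece $Q$ that meets $U$ has $z(Q)\ge2$.

Put $Z'=Z\cap(T\cup Q_u)$, and let $\mathcal K'$ consist of the intact members in $Q_u$ not containing $u$. This is a configuration. All neighbors of $u$ outside $U\cup\{v\}$ lie in $Z'$, so $|Z'|\ge\delta-4$.

In this case $p=|T|+1-q$. The graph $G'-(T\setminus U)$ has these $p$ pieces as components, and a further component containing $v$. Claim \ref{witness} gives $p+1\le|T|-h+1$, that is,
\[ h\le q-1 . \]
Let $\mathcal Q$ be the set of the $q-1$ pieces other than $Q_u$ that meet $Z$. It contains $Q_v$, so $q\ge2$. At most $h$ members are not intact, hence
\[ \varphi(Z,\mathcal K)-\varphi(Z',\mathcal K')\ge\sum_{Q\in\mathcal Q}\big(2z(Q)-k(Q)\big)-h-1 . \]
Each term of the sum is at least $2$: if $z(Q)=1$, then $k(Q)=0$, and otherwise we use \eqref{kz}. So the right-hand side is at least $2(q-1)-h-1\ge q-2\ge0$. The term of $Q_v$ is also at least $k(Q_v)$, so by \eqref{ybound} the right-hand side is at least
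\[ 2(q-2)+k(Q_v)-h-1\ge h+k(Q_v)-3\ge y-4 . \qedhere \]
\end{proof}

\begin{lemma}\label{weight}
Every configuration $(Z,\mathcal K)$ with $|Z|\ge\delta-5$ has weight at least $2\delta-10$.
\end{lemma}
\begin{proof}
Take a counterexample with $|Z|$ minimal. Then $\mathcal K\ne\emptyset$. Since $\delta\ge8$, each member of $\mathcal K$ has a neighbor in $Z$, so Lemma \ref{shrink} gives a smaller counterexample.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem \ref{upper}]
We may assume that $n\le6\delta$. Let $S$ be given by Claim \ref{large}, and put $s=|S|$. As $G-S$ has $s$ components, $s\le n/2\le3\delta$. Let $\mathcal K$ be the family of components of $G-S$ with at most four vertices, and let $s_1$ of them be single vertices. Counting vertices, we get
\begin{equation}\label{count}
 n\ge s+s_1+2(|\mathcal K|-s_1)+5(s-|\mathcal K|)=3\varphi(S,\mathcal K)-s_1 .
\end{equation}
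If $s_1=0$, then Lemma \ref{weight} yields $n\ge6\delta-30$. Otherwise, the one-vertex components send at least $\delta s_1$ edges to $S$, so some $v\in S$ is adjacent to $y\ge\delta s_1/s\ge s_1/3$ of them. Apply Lemma \ref{shrink} to this vertex, and Lemma \ref{weight} to the resulting configuration. This gives
\[ \varphi(S,\mathcal K)\ge2\delta-10+\frac{s_1}{3}-4 . \]
By \eqref{count} we have $n\ge6\delta-42$, as required.
\end{proof}

\section{Dense minimally $t$-tough graphs}\label{sec_lower}

As in \cite[Section 4]{ksv}, we construct a $t$-tough graph in which certain edges cannot be deleted, and then pass to a minimally $t$-tough spanning subgraph.

\begin{defi}
An edge $e$ of a $t$-tough graph $H$ is $t$-essential if $H$ has a cutset $S$, containing neither end of $e$, with $\omega\big((H-e)-S\big)\ge|S|/t+1$.
\end{defi}

The next lemma reduces our task to toughness at most $1$.

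\begin{lemma}\label{blowup}
Let $t>0$, $k=\lceil t\rceil$ and $t'=t/k$. Let $H$ be a $t'$-tough graph of order $N$ in which every vertex is incident with at least $D\ge1$ edges that are $t'$-essential. Then there is a minimally $t$-tough graph $G$ of order $kN$ with $\delta(G)\ge D$.
\end{lemma}
\begin{proof}
Form $H'$ by replacing each vertex $v$ of $H$ with a clique $C_v$ of size $k$, and each edge with a complete bipartite graph. If $S'\subseteq V(H')$ and $S=\{v: C_v\subseteq S'\}$, then $\omega(H'-S')=\omega(H-S)$ and $|S'|\ge k|S|$. So $H'$ is $t$-tough. The cutset $S$ of an essential edge has $\omega(H-S)\ge|S|/t'$, so its cliques show that $\tau(H')=t$. Hence a $t$-tough spanning subgraph $G$ of $H'$ with the fewest edges is minimally $t$-tough.

Let $uv$ be essential with cutset $S$, and let $u'\in C_u$. It suffices to show that $u'$ has a neighbor in $C_v$ in the graph $G$. If not, delete the cliques of $S$ and the set $C_u\setminus\{u'\}$ from $G$. We deleted $k|S|+k-1$ vertices, and at least $|S|/t'+1=(k|S|+t)/t$ components remain. This is impossible, since $t>k-1$.
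\end{proof}

Thus it remains to prove the following.

\begin{thm}\label{small}
For each rational $t$ with $0<t\le1$ there is a constant $c>0$ such that, for all sufficiently large $N$, some $t$-tough graph of order $N$ has at least $cN$ edges that are $t$-essential at every vertex.
\end{thm}

Like the graphs in \cite{luowu} and \cite{mayang}, our graph consists of disjoint connected subgraphs attached to a common vertex set, and as in \cite{mayang} this set is a clique. In those papers the subgraphs are mostly long paths. Ours have bounded size, and their interaction is governed by the independent sets of an auxiliary graph $F$. This graph is a chain of cliques, in the spirit of the triangle-paths used in \cite{bjs} to obtain large minimal sets that meet all maximum independent sets.

Let $m$ be a large integer and $[m]=\{1,\dots,m\}$. The vertices of $F$, called \emph{nodes}, are the tuples $(i,r,\sigma,\ell)$ with \emph{level} $i\in[m]$, \emph{rail} $r\in\{0,1\}$, \emph{sign} $\sigma\in\{+,-\}$ and \emph{label} $\ell\in\mathbb Z_{100}$, subject to $\sigma=+$ if $i=1$, and $\sigma=-$ if $i=m$. There are two kinds of edges.
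\begin{itemize}
\item Two distinct nodes of the same level are adjacent, unless they have different rails and equal labels.
\item The nodes $(i,r,+,\ell)$ and $(i+1,r,-,\ell')$ are adjacent if $\ell'-\ell\equiv r\pmod4$.
\end{itemize}
The degree $d(f)$ of each node $f$ is positive and less than $500$.

\begin{defi}
A pattern consists of $r\in\{0,1\}$, $\varepsilon\in\mathbb Z_4$ and, for each $i\in[m]$,
\begin{itemize}
\item labels $\lambda_i\equiv\varepsilon+ri$ and $\mu_i\equiv\varepsilon+ri+2\pmod4$,
\item a node $p_i$ with level $i$, rail $1-r$ and label $\lambda_i$,
\item nodes $g_i$ and $h_i$ with level $i$, label $\mu_i$ and different rails.
\end{itemize}
Its allowed set $A$ consists, on each level $i$, of $g_i$, $h_i$ and all nodes with label $\lambda_i$.
\end{defi}

\begin{lemma}\label{pattern}
An independent set of $F$ has at most two nodes on each level. Furthermore, every pattern has the following properties.
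\begin{enumerate}
\item[(1)] No independent set of size $2m$ contains all of $p_1,\dots,p_m$.
\item[(2)] Every independent set $I\subseteq A$ of size $2m$ contains some $g_i$.
\item[(3)] For each $j\in[m]$ there is an independent set $I_j\subseteq A$ of size $2m$ such that $g_i\in I_j$ exactly for $i=j$, and $p_i\in I_j$ exactly for $i\ne j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is immediate. An independent set of size $2m$ has on each level one node of each rail, and these two nodes have the same label. On rail $r$ its signs start with $+$ and end with $-$, so a $+$ is followed by a $-$ somewhere. Since $\lambda_{i+1}-\lambda_i\equiv r\pmod 4$, the label on some level $i$ must differ from $\lambda_i$. This proves (1) and (2).

For (3), take $g_j$, $h_j$, all $p_i$ with $i\ne j$, the nodes $(i,r,+,\lambda_i)$ with $i<j$, and the nodes $(i,r,-,\lambda_i)$ with $i>j$. Between two consecutive levels other than $j$, the label increases by $r$ modulo $4$. An edge could therefore occur only on rail $r$, but there the signs agree. Between two consecutive levels one of which is $j$, the label increases by $r+2\notin\{0,1\}$ modulo $4$. So the set is independent.
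\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem \ref{small}]
Write $t=a/b$ with positive integers $a$ and $b\ge2$, not necessarily coprime. Then $a\ge2t$. We define a graph $H$ as follows.

A \emph{gadget} consists of two \emph{halves}, each with $a$ \emph{inner} and $b$ \emph{outer} vertices. The $2a$ inner vertices form a clique, and each outer vertex is joined to the inner vertices of its own half. For each edge $ff'$ of $F$ take $3b$ new gadgets. We call $f$ and $f'$ their \emph{ends}, and place one half of each of them \emph{at} $f$ and the other at $f'$. For each node $f$ take a set $X_f$ of
\[ |X_f|=a\big(3d(f)-1\big) \]
new vertices, and join them to the inner vertices of all halves at $f$. Take a set $W$ of $2am+1$ new vertices, and make
\[ C=W\cup\bigcup_{f}X_f \]
a clique. Fix any $W_1\subseteq W$ with $m/4\le|W_1|\le m/2$, and add a new vertex $w^*$ for each $w\in W_1$.

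The remaining edges are random. Independently for each $w\in W$, choose a pattern: first choose $r$ and $\varepsilon$ uniformly, then choose the data of the levels independently and uniformly. We write $A(w)$, $g_i(w)$, and so on. Next, for each $i\in[m]$ choose independently and uniformly
\begin{itemize}
\item a vertex $u_i(w)$ from the halves at $g_i(w)$ of those gadgets whose other end is outside $A(w)$, and
\item a vertex $x_i(w)\in X_{p_i(w)}$.
\end{itemize}
The first choice is possible, as $g_i(w)$ is adjacent to all nodes of its level with a different label. Join $w$ to $u_1(w),\dots,u_m(w)$, and to the inner vertices of all halves at nodes outside $A(w)$. If $w\in W_1$, join $w^*$ to $x_1(w),\dots,x_m(w)$.

\begin{claim}\label{random}
There is a constant $\gamma=\gamma(a,b)\in(0,1]$ such that for large $m$ the following hold with positive probability.
\begin{enumerate}
\item[(a)] Each node lies in $A(w)$ for at most $am$ vertices $w\in W$.
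\item[(b)] For distinct $w,w'\in W$, the sets $\{\lambda_i(w),\mu_i(w)\}$ and $\{\lambda_i(w'),\mu_i(w')\}$ intersect for at most $m/4$ levels $i$.
\item[(c)] Each gadget vertex is one of the $u_i(w)$ for at least $\gamma m$ vertices $w\in W$. Each vertex of $C\setminus W$ is one of the $x_i(w)$ for at least $\gamma m$ vertices $w\in W_1$.
\end{enumerate}
\end{claim}
\begin{proof}
Both $\lambda_i$ and $\mu_i$ are uniform in $\mathbb Z_{100}$, so a node lies in $A(w)$ with probability at most $1/50$, independently for different $w$.

Given $r$ and $\varepsilon$, all the labels $\lambda_i,\mu_i$ are independent, and each is uniform on $25$ values. So, given $r$ and $\varepsilon$ for both $w$ and $w'$, the intersections in (b) occur independently, each with probability at most $4/25<1/4$.

Let $u$ be a vertex in the half at $f$ of a gadget with ends $f$ and $f'$, and let $i$ be the level of $f$. The event $g_i(w)=f$ has probability at least $1/400$. If it occurs, then the neighbor $f'$ of $f$ is neither $g_i(w)$ nor $h_i(w)$, so $f'\in A(w)$ has conditional probability at most $2/25$. Since $F$ has bounded degrees, $u_i(w)$ is chosen from a set of bounded size. Hence the probability of $u_i(w)=u$ is at least a positive constant depending only on $a$ and $b$. The same is true of the event $x_i(w)=x$ for $x\in X_f$, because $p_i(w)=f$ has probability at least $1/400$. Again, different vertices $w$ behave independently.

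If $\gamma$ is small enough, then by the Chernoff bound each of the $O(m^2)$ requirements fails with probability exponentially small in $m$.
\end{proof}

We fix a graph $H$ that satisfies (a)--(c).

\begin{claim}\label{tough}
The graph $H$ is $t$-tough.
\end{claim}
\begin{proof}
Let $S$ be a cutset. By (c), every vertex outside the clique $C$ has a neighbor in $C$, so $S\cap C\ne\emptyset$. At most one component of $H-S$ meets $C$. Every other component lies in a gadget or is a single vertex $w^*$. Let $\pi$ be the number of components of the last kind.

Call a half \emph{free} if it is disjoint from $S$ and has no neighbor in $C\setminus S$. For a gadget $K$, let $\omega_K$ be the number of components of $H-S$ inside $K$. We claim that
\begin{equation}\label{gadget}
 t\,\omega_K-|S\cap K|\le
 \begin{cases} t & \text{if $K$ has a free half,}\\ 0 & \text{otherwise.}\end{cases}
\end{equation}
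Indeed, a half whose $a$ inner vertices all lie in $S$ gives at most $b$ components, so it contributes at most $tb-a=0$. The vertices of $K-S$ in the remaining halves, if there are any, induce a connected graph and give at most one component. As $t\le1$, these halves can make a positive contribution only if they are free.

Let $J$ be the set of nodes at which there is a free half. By the construction,
\begin{equation}\label{J}
 X_f\subseteq S\ \text{ for all } f\in J,\qquad J\subseteq A(w)\ \text{ for all } w\in W\setminus S .
\end{equation}
Let $I$ be the independent set formed by the nodes of $J$ that have no neighbor in $J$. Let $B$ be the set of nodes $f\notin I$ with $X_f\cap S\ne\emptyset$, so that $J\setminus I\subseteq B$.

Let each gadget with a free half divide the amount $t$ equally among its ends in $J$. Define $s(f)$ as the total amount received by $f$, minus $|X_f\cap S|$. For $f\in J$ we have
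\[ s(f)\le3b\,d(f)\,t-a\big(3d(f)-1\big)=a . \]
A node $f\in J\setminus I$ shares $3b$ gadgets with another node of $J$, so $s(f)\le a-3a/2\le-t$. A node outside $J$ receives nothing. Thus $s(f)\le-t$ on $B$, and $s(f)=0$ outside $I\cup B$. Summing \eqref{gadget} over all gadgets, we obtain
\[ t\,\omega(H-S)-|S|\le R:=t+t(\pi-|B|)+\sum_{f\in I}s(f)-|W\cap S| . \]
We have to show that $R\le0$.

If $\{w^*\}$ is a component of $H-S$, then all the nodes $p_i(w)$ lie in $I\cup B$. Suppose that this happens for two vertices $w$ and $w'$. By (b), on at least $3m/4$ levels $p_i(w)$ and $p_i(w')$ have different labels. They are then adjacent, so one of them is in $B$. Hence $\pi\ge2$ implies $|B|\ge3m/4>\pi$. If $\pi=1$ and $B=\emptyset$, then $|I|<2m$ by Lemma \ref{pattern}(1). Consequently,
\begin{equation}\label{pi}
 \pi-|B|\le1,\qquad\text{and}\qquad \pi-|B|\le0\ \text{ if } |I|=2m .
\end{equation}

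\textit{Case 1:} $I=\emptyset$. If $\pi\ge1$, then $|B|\ge m>\pi$. If $\pi=0$, then $S\cap C\ne\emptyset$ shows that $B$ or $W\cap S$ is nonempty. Either way $R\le0$.

\textit{Case 2:} $I\ne\emptyset$ and $|W\setminus S|\ge2$. By \eqref{J} and (a) we have $|W\setminus S|\le am$. By \eqref{J} and (b), the set $I$ meets at most $m/4$ levels, so $|I|\le m/2$. Hence $R\le2t+am/2-am\le0$.

\textit{Case 3:} $I\ne\emptyset$ and $|W\setminus S|\le1$. If $|I|<2m$, then
\[ R\le2t+(2m-1)a-2am=2t-a\le0 . \]
So let $|I|=2m$. If $W\subseteq S$, then \eqref{pi} gives $R\le t-1\le0$. If $W\setminus S=\{w\}$, then $I$ contains some $g_i(w)$, by \eqref{J} and Lemma \ref{pattern}(2). The vertex $w$ has a neighbor in both halves of the gadget containing $u_i(w)$, so neither half is free. Therefore $s(g_i(w))\le a-t$, and \eqref{pi} gives $R\le t+(2am-t)-2am=0$.
\end{proof}

\begin{claim}\label{essential}
For each $j\in[m]$, the edges $wu_j(w)$ with $w\in W$ and the edges $w^*x_j(w)$ with $w\in W_1$ are $t$-essential.
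\end{claim}
\begin{proof}
Fix $w$ and $j$. Let $I_j$ be given by Lemma \ref{pattern}(3) for the pattern of $w$, and put $M=\sum_{f\in I_j}d(f)$. Exactly $3bM$ gadgets have an end in $I_j$, and none has both ends there. Let $S$ consist of $W\setminus\{w\}$, the sets $X_f$ with $f\in I_j$, and, in each of these gadgets, the inner vertices of the half at the end outside $I_j$. Then
\[ |S|=2am+a(3M-2m)+3abM=3a(b+1)M . \]
After the removal of $S$, each of these gadgets falls into $b+1$ connected parts, namely one half and $b$ single vertices. This makes $3b(b+1)M=|S|/t$ parts in total.

An edge of $H-S$ that leaves one of the parts must go to $w$. As $I_j\subseteq A(w)$, it is of the form $wu_i(w)$. The gadget containing $u_i(w)$ has $g_i(w)$ as one end, and its other end is outside $A(w)$. So it has an end in $I_j$ if and only if $i=j$. Thus $wu_j(w)$ is the only edge of $H-S$ that leaves a part, and in particular $S$ is a cutset. After deleting this edge, all parts are components, and one more component contains $w$. Hence $wu_j(w)$ is $t$-essential.

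If $w\in W_1$, then $x_j(w)$ is the only neighbor of $w^*$ outside $S$. After deleting $w^*x_j(w)$ from $H-S$, we have $|S|/t-1$ components that are parts, the component of $w$, and the component $\{w^*\}$. Hence this edge is $t$-essential as well.
\end{proof}

By Claim \ref{essential}, each vertex $w$ or $w^*$ is incident with at least $m$ essential edges, and by (c) every other vertex is incident with at least $\gamma m$ of them.

It remains to adjust the order. The numbers of nodes and edges of $F$ are affine functions of $m$, so $|V(H)|=\alpha m+\beta+|W_1|$, where $\alpha>0$ and $\beta$ depend only on $a$ and $b$. Given a large $N$, take the largest $m$ with $\alpha m+\beta+m/4\le N$. Then
\[ \frac m4\le N-\alpha m-\beta<\alpha+\frac{m+1}{4}\le\frac m2 , \]
so we can choose $|W_1|$ to make $|V(H)|=N$. Since $m\ge N/(\alpha+1)$ for large $N$, the theorem holds with $c=\gamma/(\alpha+1)$.
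\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem \ref{lower}]
Let $k=\lceil t\rceil$. Apply Theorem \ref{small} with toughness $t/k$ and order $n/k$, and then apply Lemma \ref{blowup}.
\end{proof}

\end{document}
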